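\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\jr}{\langle r\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\tilde g}
\newcommand{\tA}{\tilde A}
\newcommand{\tG}{\tilde \Gamma}
\newcommand{\cU}{{\cal U}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cD}{{\cal D}}
\newcommand{\Hm}{\dot H^{-1}}
\newcommand{\Lb}{\underline{L}}

\begin{document}

\title[]{The BSSN formulation enforces the momentum constraints for an exponentially long time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The BSSN formulation uses the momentum constraints as evolution
  equations, and has for this reason been called partially
  constrained.  We prove a quantitative form of this statement for the
  nonlinear equations, with no symmetry and no constraint damping.
  With harmonic slicing and zero shift, data which are $\eps$-close to
  flat space, are Schwarzschild outside a ball, and violate the
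  constraints by an amount $\delta$ can be evolved for a time
  $\exp(c_0/\eps)$.  Throughout this time the momentum constraint
  violation is at most $C\delta/(1+t)$, whereas the Hamiltonian
  constraint violation persists.  The decay rate and the form of the
  time scale are optimal: for explicit data the bound fails by the
  time $\exp(3/\eps)$, whatever the value of $C$.
\end{abstract}

\pacs{04.20.Ex, 04.25.D-}

\section{Introduction}

Many of the binary black hole calculations performed since 2005
\cite{campanelli,baker} solve the Einstein equations in BSSN form
\cite{SN,BS}.  These are free evolutions, in which the constraints are
solved only on the initial slice and only to finite accuracy.  A code
therefore follows a solution of the evolution equations which lies off
the constraint surface, and the fate of such solutions is a question
about the nonlinear BSSN system itself.

Gentle \cite{gentle}, building on \cite{GGKM}, observed that the BSSN
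equation for the conformal connection functions is the momentum
constraint written as an evolution equation.  He concluded that the
momentum constraints are enforced throughout the evolution, and
conjectured that this accounts for the stability of the formulation.
The observation is an identity and supplies no estimate.  Read
literally the conclusion is too strong, since an error in the
Hamiltonian constraint produces an error in the momentum constraints
at once.

The situation is well understood in linear theory.  About flat space,
the use of the momentum constraints makes their violations propagate
\cite{AABSS,KWB,YS}, while the Hamiltonian constraint retains a mode
of zero speed \cite{BH}.  Damping terms have been analysed for
linearized harmonic and Z4 systems \cite{GMCH}, most recently on Kerr
backgrounds \cite{hintz}.  For the nonlinear BSSN equations there are
local well-posedness theorems and a closed propagation system for the
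constraints \cite{SCPT,beyer}.  These control data of size $\eps$ for
times of order $1/\eps$, and give no decay.  Nonlinear terms have been
identified as a possible cause of catastrophic constraint growth
\cite{friedrich,reimann}, and their effect near null infinity has been
studied by formal expansions in generalized harmonic gauge \cite{GH}.
The stability of Minkowski space in harmonic gauge \cite{LR} is proved
on the constraint surface.  We know of no decay theorem for the
constraints of the nonlinear BSSN system.

We will prove such a theorem in the gauge of the wave tests of
Baumgarte and Shapiro \cite{BS}, harmonic slicing with zero shift.
For data of size $\eps$ which violate the constraints by $\delta$, the
solution exists up to the time $\exp(c_0/\eps)$ and the momentum
constraint violation obeys
\[
|M|\le \frac{C\delta}{1+t}
\]
everywhere.  The Hamiltonian constraint violation, in contrast,
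settles near a static profile which we identify.  It is in this sense
that BSSN is partially constrained.  We also show that the
exponential time scale cannot be improved.

The known almost global existence theorems for wave equations
\cite{JK,lindblad,KS,KSS,MS,MR} do not apply, because BSSN has
infinitely many modes which do not move or decay.  We borrow their
tools, and use them on the time derivatives of the fields alone.  After
recalling the equations in section 2, we write them in section 3 as
wave equations with standing sources.  Section 4 establishes decay for
every system of that form, and section 5 applies the result to the
constraints.  Section 6 shows how the estimate eventually breaks down,
and section 7 discusses the results.

\section{The BSSN evolution and constraint equations}

Let $g_{ij}=e^{4\phi}\tg_{ij}$ and
$K_{ij}=e^{4\phi}(\tA_{ij}+\frac13\tg_{ij}K)$.  With harmonic slicing
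and zero shift the vacuum BSSN equations are
\begin{eqnarray}
  \label{b1}
  \fl \partial_t\alpha=-\alpha^2K,\qquad
  \partial_t\phi=-\frac16\alpha K,\qquad
  \partial_t\tg_{ij}=-2\alpha\tA_{ij},\\
  \label{b2}
  \fl \partial_tK=-\nabla^i\nabla_i\alpha
  +\alpha\Big(\tA_{ij}\tA^{ij}+\frac13K^2\Big),\\
  \label{b3}
  \fl \partial_t\tA_{ij}=e^{-4\phi}\left[\alpha R^*_{ij}
    -\nabla_i\nabla_j\alpha\right]^{\rm TF}
  +\alpha\big(K\tA_{ij}-2\tA_{ik}\tA^k_{\ j}\big),\\
  \label{b4}
  \fl \partial_t\tG^i=-2\tA^{ij}\partial_j\alpha
  +2\alpha\Big(6\tA^{ij}\partial_j\phi-\frac23\tg^{ij}\partial_jK
  +\tG^i_{jk}\tA^{jk}\Big).
\end{eqnarray}
We take $\det\tg=1$ and $\tg^{ij}\tA_{ij}=0$, conditions which the
evolution preserves.  The remaining constraint quantities are
\[
\fl H=\frac12\left(R+K^2-K_{ij}K^{ij}\right),\qquad
M_i=\nabla_jK^j_{\ i}-\nabla_iK,\qquad
G^i=\tG^i+\partial_j\tg^{ij},
\]
and none of them is assumed to vanish.  As in \cite{beyer}, the evolved
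$\tG^i$ enters the Ricci tensor only where it is differentiated, so
that $R^*_{ij}=R_{ij}+\tg_{k(i}\partial_{j)}G^k$.

We use three results of Beyer and Sarbach \cite{beyer} (their case
$m=1$, $\sigma=\frac12$).  First, when the spatial derivatives of
$\alpha$, $\phi$ and $\tg_{ij}$ are adjoined as variables,
(\ref{b1})--(\ref{b4}) is equivalent to a first-order symmetric
hyperbolic system whose speeds are zero and the speed of light.  Smooth
data thus have a unique local solution, which continues as long as the
first-order variables are bounded in $C^1$ and the metric and lapse
stay uniformly non-degenerate \cite{majda}.  Second, with
$\Sigma_{ij}=[\tg_{k(i}\partial_{j)}G^k]^{\rm TF}$, the spacetime Ricci
tensor of any solution satisfies
\begin{equation}
  \label{ricci}
  {}^{(4)}\!R_{ij}=\frac23Hg_{ij}-\Sigma_{ij}.
\end{equation}
Third, the constraints obey
\begin{eqnarray}
  \label{c1}
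  \partial_tG^i=2\alpha\tg^{ij}M_j,\\
  \label{c2}
  \partial_tM_j=\frac13\alpha^3\partial_j(\alpha^{-2}H)+\alpha KM_j
  +\nabla^i(\alpha\Sigma_{ij}),\\
  \label{c3}
  \partial_tH=-\alpha^{-1}\nabla^j(\alpha^2M_j)
  -\alpha e^{-4\phi}\tA^{ij}\Sigma_{ij}+\frac23\alpha KH.
\end{eqnarray}
Equation (\ref{c1}) is Gentle's observation: equation (\ref{b4})
expresses $M_i=0$ exactly when $G^i$ is constant in time.  Equation
(\ref{c2}) shows that $M_i=G^i=0$ is not preserved if $H\neq0$.

By {\em $(\eps,\delta)$-data} we mean smooth data on $\mathbb{R}^3$
with the following properties.  For $r=|x|\ge1$ they are the static
Schwarzschild data
\[
\fl \alpha=\frac{2r-\mu}{2r+\mu},\qquad e^\phi=1+\frac{\mu}{2r},\qquad
\tg_{ij}=\delta_{ij},\qquad K=\tA_{ij}=\tG^i=0,
\]
with $0\le\mu\le\eps$.  For $r\le1$ the $C^5$ norm of
$(\alpha-1,\phi,\tg_{ij}-\delta_{ij},K,\tA_{ij},\tG^i)$ is at most
$\eps$, and that of $(H,M_i,G^i)$ is at most $\delta>0$.  The
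coordinate speed of light in the exterior is at most one, so the
solution is static Schwarzschild for $r\ge1+t$.

\section{The BSSN equations as wave equations with standing sources}

In this section we show that the BSSN variables and the constraints
together satisfy a system of the form
\begin{equation}
  \label{sys}
  \eqalign{
  \partial_tu=v,\cr
  \partial_tv=\partial_k\left(h^{kl}(u)\,\partial_lu+B^k(u)V\right)+N(u)[U,U],\cr
  \partial_tV=P(u)[v,U].}
\end{equation}
Here $u$ and $V$ are vectors and $U=(v,\partial_xu,V)$.  The
$h^{kl}=h^{lk}$ are scalars with $h^{kl}(0)=\delta^{kl}$, the $B^k$ are
matrices, $N$ and $P$ are bilinear maps, and all depend smoothly on $u$
near $u=0$.  The essential feature is that $\partial_tV$ contains a
factor $v$.

Take $u=(\ln\alpha,\phi,\tg_{ij}-\delta_{ij})$,
$h^{kl}=\alpha^2g^{kl}$ and $V=(V^i,W_i)$, where
\[
V^i=\tG^i-\tg^{ij}\partial_j(2\phi+\ln\alpha),\qquad
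W_i=\partial_i(\ln\alpha-6\phi).
\]
When $\alpha=e^{6\phi}$ and $G^i=0$ we have $V^i=-e^{4\phi}\Lambda^i$,
with $\Lambda^i$ the subsidiary variable of \cite{gentle}, which goes
back to Bona and Mass\'o \cite{BM}.  By (\ref{b1}), $K$ and $\tA_{ij}$
are linear in $v$, $\partial_tW_i=0$, and
$\partial_t(2\phi+\ln\alpha)=-\frac43\alpha K$.  The gradient of $K$ in
(\ref{b4}) therefore cancels from $\partial_tV^i$, which has the
required form.

Write $\simeq$ for equality up to terms of the type $N(u)[U,U]$.
Equation (\ref{b2}) gives
\[
\partial_t^2\ln\alpha\simeq h^{kl}\partial_k\partial_l\ln\alpha,\qquad
\partial_t^2\phi\simeq h^{kl}\partial_k\Big(\partial_l\phi+\frac16W_l\Big).
\]
Up to multiples of $\tg_{ij}$,
\begin{eqnarray*}
  R^*_{ij}-\alpha^{-1}\nabla_i\nabla_j\alpha
  &\simeq&-\frac12\tg^{kl}\partial_k\partial_l\tg_{ij}
  +\tg_{k(i}\partial_{j)}\tG^k-\partial_i\partial_j(2\phi+\ln\alpha)\\
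  &\simeq&-\frac12\tg^{kl}\partial_k\partial_l\tg_{ij}
  +\tg_{k(i}\partial_{j)}V^k.
\end{eqnarray*}
Since $\det\tg=1$ implies
$\tg^{ij}\partial_k\partial_l\tg_{ij}\simeq0$, equation (\ref{b3})
becomes
\[
\partial_t^2\tg_{ij}\simeq h^{kl}\partial_k\partial_l\tg_{ij}
-2\alpha^2e^{-4\phi}\left[\tg_{k(i}\partial_{j)}V^k\right]^{\rm TF}.
\]
Moving coefficients inside the outer derivative changes only $N$, and
we arrive at (\ref{sys}).

The constraints have the same structure.  Their standing mode is
\[
Q=H+\frac12e^{-4\phi}\partial_kG^k,
\]
because the divergences of $M_i$ cancel between (\ref{c1}) and
(\ref{c3}), leaving
\begin{equation}
  \label{qt}
  \partial_tQ=\frac23\alpha KQ-\alpha e^{-4\phi}\tA^{ij}\Sigma_{ij}
  -g^{jk}M_k\left(\partial_j\alpha+2\alpha\,\partial_j\phi\right).
\end{equation}
The second derivatives of $G$ in $\nabla^i\Sigma_{ij}$ are
$\frac12g^{il}\tg_{jk}\partial_i\partial_lG^k
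+\frac16e^{-4\phi}\partial_j\partial_kG^k$, and the last of these terms
combines with $\frac13\partial_jH$ in (\ref{c2}) to give
$\frac13\partial_jQ$.  Differentiating (\ref{c1}) we obtain
\begin{equation}
  \label{gtt}
  \partial_t^2G^i=\partial_k\Big(h^{kl}\partial_lG^i
  +\frac23\alpha^2\tg^{ik}Q\Big)
  +N'(u)\big[U,(\partial_tG,\partial_xG,Q)\big]
\end{equation}
with $N'$ bilinear.  Each term of (\ref{qt}) contains one of the time
derivatives $K$, $\tA_{ij}$, $M_i$, and both (\ref{qt}) and (\ref{gtt})
are linear and homogeneous in $(G,Q)$.  It follows that {\em for any
constant $\lambda$ we may adjoin $\lambda G^i$ to $u$ and $\lambda Q$
to $V$, and the enlarged system is again of the form (\ref{sys}), with
coefficients independent of $\lambda$}.  The momentum constraint is
then part of $v$.

\section{Decay estimates for wave equations with standing sources}

We now show that $v$ decays in any system (\ref{sys}), although $u$ and
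$V$ need not.  Put
\[
\jr=(1+r^2)^{1/2},\qquad \rho=\langle t-r\rangle,\qquad \tau=1+t,
\]
so that $\tau\lesssim\rho+\jr$.  Here $\lesssim$ hides a constant which
depends only on the coefficient functions in (\ref{sys}).  Let $Z$
range over the translations $\partial_\mu$, the rotations $\Omega_{ij}$
and the scaling $S=t\partial_t+x^i\partial_i$.  Write
$|f|_k=\sum_{|I|\le k}|Z^If|$, $\|\cdot\|$ for the norm of
$L^2(\mathbb{R}^3)$, and $\|f\|_k=\|\,|f|_k\|$.  A ``combination'' is
always linear with constant coefficients.  The commutator
$[Z,\partial_t]$ is a multiple of $\partial_t$, and $[Z,\partial_i]$ is
a combination of spatial derivatives.  Each $Z$ commutes with
$\partial_t^2-\Delta$ and with the flat Laplacian $\Delta$ up to a
multiple of the operator.

Consider a smooth solution on $[0,T]\times\mathbb{R}^3$ such that
\begin{equation}
  \label{hyp}
  \|U(0)\|_4\le\eps,\qquad
  v=0\quad\mbox{and}\quad|u|_4\le\eps/r\quad\mbox{for }r\ge1+t.
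\end{equation}
Let $\ell=\ln(2+T)$, and suppose that $\|U(t)\|_4\le\eta$ on $[0,T]$,
where $\eta\ge\eps$ and $\eta\ell$ is sufficiently small.  Our aim is
the improved bound
\begin{equation}
  \label{goal}
  \|U(t)\|_4\lesssim\eps+\eta^2\ell .
\end{equation}

\medskip\noindent{\em Weighted bounds.}
Hardy's inequality $\|f/r\|\le2\|\partial_xf\|$ gives
$\|\,|u|_4/\jr\|\lesssim\eta$.  We also have
$\|\,|u|_4/\rho\|\lesssim\eta$, as in \cite{lindblad}.  For $r\ge\tau$
this follows from (\ref{hyp}).  For $r\le\tau$ and $f=Z^Iu$, an
integration by parts using
$(2+t-r)^{-2}=\partial_r(2+t-r)^{-1}$ bounds $\|f/(2+t-r)\|^2$ by a
constant times $\eps^2+\|f/(2+t-r)\|\,\|\partial_rf\|$.  The Sobolev
inequality on shells of unit thickness \cite{KSS} gives
\[
\jr\,\omega\,|f|\lesssim\|\,\omega\,|f|_2\|
\]
for any fixed product $\omega$ of powers of $\rho$ and $\jr$.  Setting
$\cU_k=|U|_k+|u|_k/\jr$, we conclude that
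\begin{equation}
  \label{basic}
  \fl \|\cU_4\|\lesssim\eta,\qquad
  \cU_2\lesssim\frac{\eta}{\jr},\qquad
  |u|_2\lesssim\frac{\eta\rho}{\tau},\qquad
  \Big\|\frac{|u|_4}{\rho\jr}\Big\|\lesssim\frac{\eta}{\tau}.
\end{equation}
The letter $a$ will denote any field which is linear in $U$ with
coefficients smooth in $u$.  By the Leibniz rule and (\ref{basic}),
$|a|_k\lesssim\cU_k$ for $k\le4$.  A sum $a'$ of products of two such
fields obeys $|a'|_k\lesssim\eta\,\cU_k/\jr$.  Also
$\gamma^{kl}=h^{kl}-\delta^{kl}$ obeys $|\gamma|_k\lesssim|u|_k$.  The
second equation of (\ref{sys}) reads $\partial_tv=\partial_ka^k+a'$,
and $\|f\|_{\Hm}\lesssim\|\jr f\|$ by Hardy's inequality.  Hence
\begin{equation}
  \label{neg}
  \|\partial_tZ^Iv\|_{\Hm}\lesssim\eta,\qquad|I|\le4.
\end{equation}

Let $\Theta=\eta+\|\rho\,|\partial v|_3\|$, where $\partial$ includes
$\partial_t$.  This is finite because $v$ has compact support.  The
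Hardy and Sobolev inequalities give
\begin{equation}
  \label{vb}
  \fl \Big\|\frac{\rho|v|_3}{\jr}\Big\|+\tau\Big\|\frac{|v|_3}{\jr}\Big\|
  \lesssim\Theta,\qquad
  |v|_1\lesssim\frac{\Theta}{\rho+\jr},\qquad
  |\partial v|_1\lesssim\frac{\Theta}{\rho\jr}.
\end{equation}
With $\sum'$ denoting the sum over $i+j\le4$, $j\le3$, it follows that
\begin{eqnarray}
  \label{p1}
  \Big\|{\sum}'\big(|\gamma|_i|\partial v|_j+\cU_i|v|_j\big)\Big\|
  \lesssim\eta\Theta/\tau,\\
  \label{p2}
  \Big\|\rho\,{\sum}'\cU_i\big(\jr|\partial v|_j+|v|_j\big)\Big\|
  \lesssim\eta\Theta.
\end{eqnarray}
Indeed, if $i\le2$ we bound the first factor pointwise by
(\ref{basic}).  Otherwise $j\le1$ and we bound the second pointwise by
(\ref{vb}).

\medskip\noindent{\em The equation for $v$.}
Let $\Box_h=\partial_t^2-\partial_kh^{kl}\partial_l$.  The time
derivative of (\ref{sys}) is
\[
\Box_hv=\partial_k(a^kv)+\partial_tN,\qquad
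\partial_tN=a^\mu\partial_\mu v+a'v,
\]
where $N$ stands for $N(u)[U,U]$.  For $w=Z^Iv$ with $|I|\le4$ we
therefore have
\begin{equation}
  \label{weq}
  \Box_hw=\partial_kF_I^k+\partial_tN_I,
\end{equation}
with $N_I$ a combination of the $Z^JN$, $|J|\le|I|$.  The field
$F^k_I$ is a combination of terms $aZ^Jv$ with $|J|=4$, plus terms
covered by (\ref{p1}).  Likewise $\partial_tN_I$ is a combination of
terms $a^\mu\partial_\mu Z^Jv+a'Z^Jv$ with $|J|=4$, plus a remainder
${\cal R}$ for which $\|\rho\jr{\cal R}\|\lesssim\eta\Theta$ by
(\ref{p2}).  The terms with $|J|=4$ are absent if $|I|\le3$.

\medskip\noindent{\em Decay away from the light cone.}
We claim that
\begin{equation}
  \label{theta}
  \Theta\lesssim\eta.
\end{equation}
This is a version, one derivative lower, of the inequality of
Klainerman and Sideris \cite{KS}.  It is immediate for $t\le1$, so let
$t\ge1$ and $w=Z^Iv$ with $|I|\le3$.  Then $r\le2t$ on the support of
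$w$.  With $D=x^i\partial_i$, the identities
$(t\partial_t)^2-D^2=(t\partial_t-D)S$ and
$r^2\Delta=D^2+D+\sum_{i<j}\Omega_{ij}^2$ give
\[
\fl (t^2-r^2)\Delta w=t\partial_t(S-1)w-D(S+1)w-\sum_{i<j}\Omega_{ij}^2w
-t^2(\partial_t^2-\Delta)w.
\]
Multiply by $\theta w$, where $\theta=1-r^2/t^2$, and integrate over
space.  On the support of $w$ the quantity $t|\theta|$ is comparable to
$|t-r|$, so $\|t\,\partial_x(\theta w)\|\lesssim\Theta$.  The left side
gives $-\|t\theta\,\partial_xw\|^2+O(\eta^2)$.  The first term on the
right gives $O(\eta\Theta)$ by (\ref{neg}), and so do the next two
after an integration by parts.  In the last term we insert
\[
(\partial_t^2-\Delta)w=\partial_k(\gamma^{kl}\partial_lw+F_I^k)+\partial_tN_I.
\]
The divergence contributes $O(\eta\Theta^2)$ by (\ref{p1}).  Since
$t^2|\theta|\lesssim\tau\rho$, the rest is at most a constant times
$\|\rho\jr\partial_tN_I\|\,\tau\|w/\jr\|\lesssim\eta\Theta^2$.  Finally,
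$t\partial_tw=Sw-Dw$ shows that
$\rho|\partial w|\lesssim|w|_1+t|\theta||\partial_xw|$.  Summing over
$I$ we find $\Theta^2\lesssim\eta\Theta+\eta\Theta^2$, which proves
(\ref{theta}).

Since $\partial_tU=(\partial_tv,\partial_xv,av)$, equations (\ref{vb})
and (\ref{theta}) give
$|\partial_ta|\lesssim\eta/(\rho\jr)$.  Expressing $r\partial_r$ through
$S$ and $t\partial_t$ gives
$\jr|\partial_xa|\lesssim|a|_1+t|\partial_ta|$.  As $\rho\gtrsim\tau$ for
$r\le\tau/2$, we obtain
\begin{equation}
  \label{da}
  |\partial_ta|\lesssim\frac{\eta}{\rho\jr}\quad\mbox{everywhere},\qquad
  |\partial a|\lesssim\frac{\eta}{\jr^2}\quad\mbox{for }r\le\tau/2.
\end{equation}

\medskip\noindent{\em A linear estimate.}
On $[0,T]\times\mathbb{R}^3$ define
\begin{eqnarray*}
  \|f\|_\cX=\sup_t\|f\|+\ell^{-1/2}\|\jr^{-1/2}f\|_{L^2L^2},\\
  \|f\|_\cY=\inf_{f=f_1+f_2}\left(\|f_1\|_{L^1L^2}
    +\ell^{1/2}\|\jr^{1/2}f_2\|_{L^2L^2}\right).
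\end{eqnarray*}
Then $\int\!\!\int|f\tilde f|\le\|f\|_\cX\|\tilde f\|_\cY$ and
$\|f/\jr\|_\cY\le\ell\|f\|_\cX$.  Let $\zeta$ be smooth, with compact
spatial support, on an interval $[0,t']\subset[0,T]$, and put
$\cD\zeta=|\partial\zeta|+|\zeta|/\jr$.  We need the local energy
estimate \cite{KSS,MS}
\begin{equation}
  \label{kss}
  \|\cD\zeta\|_\cX\lesssim\|\partial\zeta(t')\|+\|\Box_h\zeta\|_\cY,
\end{equation}
and recall its proof.  For $b\ge1$ let
$m_b\zeta=(D\zeta+\zeta)/(r+b)$, so that $|m_b\zeta|\le\cD\zeta$.
Integration by parts gives
\[
\fl \int(\partial_t^2-\Delta)\zeta\;m_b\zeta\ \ge\
\frac{d}{dt}\int\partial_t\zeta\;m_b\zeta
+\int\left(\frac{b\,|\partial\zeta|^2}{2(r+b)^2}
  +\frac{b\,\zeta^2}{r(r+b)^3}\right).
\]
Because $|\gamma|\lesssim\eta$ and $|\partial\gamma|\lesssim\eta/\jr$,
replacing $\partial_t^2-\Delta$ by $\Box_h$ produces an error
$O(\eta\int(\cD\zeta)^2/\jr)$.  The energy identity has an error of the
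same size.  Now sum over the $O(\ell)$ dyadic values $b\le2(2+T)$, and
use the energy and Hardy's inequality for $r\ge2+T$.  The result is
\[
\|\cD\zeta\|_\cX^2\lesssim\|\partial\zeta(t')\|^2
+\|\cD\zeta\|_\cX\|\Box_h\zeta\|_\cY+\eta\ell\,\|\cD\zeta\|_\cX^2,
\]
and (\ref{kss}) follows.

What we shall use is the dual statement.  If $w$ has compact spatial
support and $\Box_hw=\partial_\mu F^\mu+E$, then
\begin{equation}
  \label{dual}
  \fl \|w\|_\cX+\sup_t\|\partial_tw-F^0\|_{\Hm}\lesssim
  \|w(0)\|+\|(\partial_tw-F^0)(0)\|_{\Hm}+\|F\|_\cY+\|\jr E\|_\cY.
\end{equation}
To see this, integrate
\[
\frac{d}{dt}\int\left((\partial_tw-F^0)\zeta-w\,\partial_t\zeta\right)
=\int\left(E\zeta-F^\mu\partial_\mu\zeta-w\,\Box_h\zeta\right)
\]
over $[0,t']$ and apply (\ref{kss}).  Solving $\Box_h\zeta=0$ with
arbitrary test data at $t'$ bounds the two suprema.  Solving
$\Box_h\zeta=w/\jr$ with zero data at $T$ bounds the spacetime norm.

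\medskip\noindent{\em The estimate for $v$.}
Let $\chi$ be a smooth function of $r/\tau$, equal to one for
$r\le\tau/4$ and to zero for $r\ge\tau/2$.  In (\ref{weq}) write
\[
\partial_tN_I=\partial_t\big((1-\chi)N_I\big)+(\partial_t\chi)N_I
+\chi\,\partial_tN_I,
\]
and in the last term write
\[
\chi a^\mu\partial_\mu Z^Jv=\partial_\mu(\chi a^\mu Z^Jv)
-\partial_\mu(\chi a^\mu)Z^Jv,\qquad|J|=4.
\]
This splitting keeps the static part of $N$ out of the source near the
origin, where it would not decay.  The equation now has the form
$\Box_hw=\partial_\mu F^\mu+E$.  We have
$|N_I|\lesssim\eta\,\cU_4/\jr$, with $\jr\gtrsim\tau$ wherever
$\chi\neq1$ and $\rho\gtrsim\tau$ wherever $\chi\neq0$.  Together with
(\ref{p1}), (\ref{p2}), (\ref{theta}) and (\ref{da}) this yields
\[
|F|+\jr|E|\lesssim\frac{\eta\,|v|_4}{\jr}+e,\qquad
\|e\|\lesssim\frac{\eta^2}{\tau},\qquad
\|F^0\|_{\Hm}\lesssim\|\jr F^0\|\lesssim\eta^2.
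\]
Hence $\|F\|_\cY+\|\jr E\|_\cY\lesssim\eta\ell\|\,|v|_4\|_\cX+\eta^2\ell$.
At $t=0$ equation (\ref{neg}) holds with $\eps$ in place of $\eta$.
Summing (\ref{dual}) over $I$ and absorbing the term with $\eta\ell$,
we obtain
\begin{equation}
  \label{vest}
  \|v\|_4+\sum_{|I|\le4}\|\partial_tZ^Iv\|_{\Hm}\lesssim\eps+\eta^2\ell.
\end{equation}

\medskip\noindent{\em The estimates for $V$ and $u$.}
Since $\partial_tV=av$, equation (\ref{p1}) shows that $\partial_tZ^IV$
is a combination of terms $aZ^Jv$ with $|J|=4$, up to an error of norm
$O(\eta^2/\tau)$.  Up to another such error,
\[
aZ^Jv=\partial_t(aZ^Ju)-(\partial_ta)Z^Ju.
\]
By (\ref{basic}) and (\ref{da}), $\|aZ^Ju\|\lesssim\eta^2$ and
$\|(\partial_ta)Z^Ju\|\lesssim\eta^2/\tau$.  Integration in time gives
$\|V\|_4\lesssim\eps+\eta^2\ell$.  Lastly we read (\ref{sys}) as the
Poisson equation
\[
\Delta u=\partial_tv-\partial_k\big(B^k(0)V\big)
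-\partial_k\big(\gamma^{kl}\partial_lu+(B^k(u)-B^k(0))V\big)-N.
\]
The last bracket has $\|\cdot\|_4$ norm $O(\eta^2)$, and
$\|\jr|N|_4\|\lesssim\eta^2$.  Apply $Z^I$ and use
$\|\partial_xZ^Iu\|=\|\Delta Z^Iu\|_{\Hm}$.  With (\ref{vest}) this gives
$\|\partial_xu\|_4\lesssim\eps+\eta^2\ell$, and completes the proof of
(\ref{goal}).

Now take $\eta$ to be a large fixed multiple of $\eps$.  If $\eps\ell$
is small then (\ref{goal}) gives $\|U\|_4\le\eta/2$, so the assumption
$\|U\|_4\le\eta$ is justified by continuity in $t$.  We have proved the
following.

\medskip\noindent{\bf Proposition.} {\em A smooth solution of
(\ref{sys}) on $[0,T]$ which satisfies (\ref{hyp}), with
$\eps\ln(2+T)$ sufficiently small, obeys}
\begin{equation}
  \label{prop}
  \fl \|U\|_4+\|\rho\,\partial v\|\lesssim\eps,\qquad
  |u|+\jr|U|_2\lesssim\eps,\qquad
  |v|\lesssim\frac{\eps}{\tau},\qquad
  |\partial v|\lesssim\frac{\eps}{\rho\jr}.
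\end{equation}

\section{Momentum constraints in nonlinear BSSN evolutions}

Take $(\eps,\delta)$-data, and form the enlarged system of section 3
with $\lambda=\eps/\delta$.  At $t=0$ the equations convert time
derivatives into spatial ones.  In the exterior the solution is
Schwarzschild and the constraints vanish.  Hence (\ref{hyp}) holds with
$\eps$ replaced by a fixed multiple of itself.

If $c_0$ and $\eps$ are small, the proposition applies on every
interval of existence within $[0,\exp(c_0/\eps)]$.  It keeps the metric
and lapse near their flat values and bounds the first-order variables
in $C^1$, so the solution exists on the whole interval.  Dividing the
constraint components of (\ref{prop}) by $\lambda$ gives
\begin{equation}
  \label{cb}
  \fl |\partial_tG|\lesssim\frac{\delta}{\tau},\qquad
  \jr\,|(\partial G,Q)|+\|(\partial G,Q)\|\lesssim\delta,\qquad
  \rho\jr|\partial_t^2G|+\|\rho\,\partial_t^2G\|\lesssim\delta.
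\end{equation}
By (\ref{c1}), the first of these is the desired bound on $M_i$.

It remains to determine what happens to $H$.  Equations (\ref{qt}),
(\ref{prop}) and (\ref{cb}) give
$|\partial_tQ|\lesssim\eps\delta/\tau$, and so
$|Q(t)-Q(0)|\lesssim\eps\delta\ln(2+t)$.  They also allow us to write
(\ref{gtt}) as
\[
\Delta G^i+\frac23\partial_iQ=\partial_t^2G^i+{\cal E}^i,\qquad
\|{\cal E}\|_{\Hm}\lesssim\eps\delta.
\]
Taking the divergence and inverting the Laplacian,
\[
\partial_iG^i+\frac23Q=\Delta^{-1}\partial_i\partial_t^2G^i
+\Delta^{-1}\partial_i{\cal E}^i.
\]
The last term is $O(\eps\delta)$ in $L^2$.  For $|x|\le1$ the first is
bounded by $\int|\partial_t^2G(y)|\,|x-y|^{-2}\,d^3y$.  The region
$|y|\le2$ contributes $O(\delta/\tau)$ by (\ref{cb}), and the rest at
most a constant times
$\|\rho\,\partial_t^2G\|\,\|\rho^{-1}\jr^{-2}\|\lesssim\delta/\tau$.
Inserting this in $H=Q-\frac12e^{-4\phi}\partial_iG^i$, we reach our
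main result.

\medskip\noindent{\bf Theorem 1.} {\em There are positive constants
$\eps_0$, $c_0$ and $C$ such that any $(\eps,\delta)$-data with
$\eps\le\eps_0$ generate a smooth solution of the BSSN equations
(\ref{b1})--(\ref{b4}) for $0\le t\le\exp(c_0/\eps)$.  On this
interval}
\begin{eqnarray}
  \label{main}
  \sup_x|M(t,x)|\le\frac{C\delta}{1+t},\\
  \label{ham}
  \Big\|H(t)-\frac43Q(0)\Big\|_{L^2(r\le1)}
  \le C\delta\left(\frac1{1+t}+\eps\ln(2+t)\right).
\end{eqnarray}

The right sides are proportional to the initial violation $\delta$,
which may be arbitrarily small compared with the amplitude $\eps$ of
the gravitational field.  If $G^i=0$ initially, as is usual, then
$Q(0)=H(0)$.  For large $t$ with $\eps\ln t$ small, the Hamiltonian
violation is then close to $\frac43$ of its initial value.

\section{Breakdown of the momentum estimate}

We now show that (\ref{main}) cannot be extended to all times.  Choose
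a smooth function $f(r)$, supported in $\frac14\le r\le1$, such that
\[
F(\xi)=\frac23\frac{d}{d\xi}\big(\xi f(\xi)\big)\quad\mbox{satisfies}\quad
0\le F\le F({\textstyle\frac12})=1\quad\mbox{on }[{\textstyle\frac12},1],
\]
and consider the data
\begin{equation}
  \label{data}
  \phi=\eps f,\qquad\alpha=e^{6\phi},\qquad\tg_{ij}=\delta_{ij},\qquad
  K=\tA_{ij}=\tG^i=0.
\end{equation}
They satisfy $M_i=G^i=0$, and theorem 1 applies with both parameters
equal to fixed multiples of $\eps$.  We follow the solution along
outgoing characteristics, using the method of John and H\"ormander
\cite{john,hormander}.

The solution is spherically symmetric, is flat for $r\ge1+t$, and keeps
$\alpha=e^{6\phi}$.  We can therefore write
\[
\alpha=e^\nu,\qquad c=e^\psi,\qquad
g=(\alpha/c)^2dr^2+c\,r^2d\Omega^2,
\]
where $c$ is the radial speed of light.  Let $G$ be the radial
component of $G^i$ and put $z=\tg_{rr}G-2\psi_r$, with
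$\tg_{rr}=e^{4\nu/3-2\psi}$.  Subscripts on $\psi$, $\nu$, $z$ and $G$
denote derivatives.  For this metric
\begin{eqnarray*}
  \fl \alpha M_r=\psi_{tr}-\nu_r\psi_t
  +\Big(\frac2r+\psi_r\Big)\Big(\frac32\psi_t-\nu_t\Big),\\
  \fl \alpha^2H=\frac{\alpha^2/c-c^2}{r^2}
  -c^2\Big(\psi_{rr}+\frac{5\psi_r-2\nu_r}{r}+\frac74\psi_r^2-\psi_r\nu_r\Big)
  +\psi_t\nu_t-\frac34\psi_t^2,\\
  \fl 2\alpha^2\,{}^{(4)}\!R^\theta_{\ \theta}=\psi_{tt}
  -c^2\Big(\psi_{rr}+2\psi_r^2+\frac{6\psi_r}{r}\Big)
  +2\,\frac{\alpha^2/c-c^2}{r^2},
\end{eqnarray*}
and $\Sigma^\theta_{\ \theta}=-\frac13e^{-4\phi}(G_r-G/r)$.  Equations
(\ref{b2}), (\ref{c1}) and (\ref{ricci}) become, respectively,
\begin{eqnarray}
  \label{r1}
  \fl \nu_{tt}-c^2\nu_{rr}=2c^2\Big(\frac1r+\psi_r\Big)\nu_r
  +2\psi_t\nu_t-\frac32\psi_t^2,\\
  \label{r2}
  \fl z_t=\frac{6\psi_t-4\nu_t}{r}-2\nu_r\psi_t+\frac23\psi_r\nu_t
  -\psi_r\psi_t+z\Big(\frac43\nu_t-2\psi_t\Big),\\
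  \fl \psi_{tt}-c^2\Big(\psi_{rr}+\frac23z_r\Big)
  =c^2\Big(\frac{8\nu_r-6\psi_r}{3r}+\frac73\psi_r^2-\frac49\psi_r\nu_r\Big)
  +\frac43\psi_t\nu_t-\psi_t^2\nonumber\\
  \label{r3}
  +\frac23c^2z\Big(2\psi_r-\frac43\nu_r-\frac1r\Big)
  -\frac{2(\alpha^2/c-c^2)}{3r^2}.
\end{eqnarray}
With $L=\partial_t+c\,\partial_r$ and $\Lb=\partial_t-c\,\partial_r$,
introduce the characteristic fields
\[
\fl p=\frac12\Lb\psi-\frac13cz,\qquad\bar p=\frac12L\psi+\frac13cz,\qquad
n=\frac12\Lb\nu,\qquad\bar n=\frac12L\nu.
\]
If ${\cal A}$ and ${\cal B}$ denote the right sides of (\ref{r1}) and
(\ref{r3}), then
\begin{equation}
  \label{char}
  \fl \eqalign{
  2Lp={\cal B}-\frac23cz_t-(Lc)\Big(\psi_r+\frac23z\Big),\qquad&
  2Ln={\cal A}-(Lc)\nu_r,\cr
  2\Lb\bar p={\cal B}+\frac23cz_t+(\Lb c)\Big(\psi_r+\frac23z\Big),\qquad&
  2\Lb\bar n={\cal A}+(\Lb c)\nu_r.}
\end{equation}

Fix $0<s_1<3$.  We shall choose, in this order, a large constant
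$\Lambda_1$, a large time $t_0$ and a small $\eps$.  Suppose that the
solution is smooth up to $t_1=t_0\exp(s_1/\eps)$.  Let $r_*(t)$ be the
outgoing characteristic with $r_*(t_0)=t_0+\frac12$.  In the strip
$t\ge t_0$, $r_*(t)\le r\le1+t$ we make the continuity assumption
\begin{equation}
  \label{boot}
  r_*(t)\ge t,\qquad
  |p|,\ |\bar p|,\ |n|,\ |\bar n|,\ |z|\ \le\ \Lambda_1\eps/t.
\end{equation}
By (\ref{prop}), the bounds on the fields hold for $t_0-1\le t\le t_0$,
$r\ge t$, with a constant independent of $t_0$.  Below, $O(\cdot)$ may
depend on $\Lambda_1$ but not on $t_0$ or $\eps$.

Integration inward from $r=1+t$ gives $\psi,\nu=O(\eps/t)$.  Hence
$z_t$, $\Lb\bar p$ and $\Lb\bar n$ are $O(\eps/t^2)$.  A line of
constant $r$, or an ingoing characteristic, followed backward from the
strip reaches $r=1+t$ within unit time.  Therefore
$z,\bar p,\bar n=O(\eps/t^2)$.  Up to errors $O(\eps/t^2)$ we then have
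\begin{equation}
  \label{lead}
  \fl \psi_t=-c\psi_r=p,\qquad\nu_t=-c\nu_r=n,\qquad Lc=0,\qquad G=-2p.
\end{equation}
Substituting in (\ref{r1})--(\ref{r3}) gives, up to errors
$O(\eps/t^3)$,
\begin{eqnarray*}
  {\cal A}=-\frac{2cn}{r}+4pn-\frac32p^2,\qquad
  cz_t=\frac{c(6p-4n)}{r}+p^2+\frac43pn,\\
  {\cal B}=\frac{c(6p-8n)}{3r}+\frac43p^2+\frac89pn.
\end{eqnarray*}
The field $n$ cancels from ${\cal B}-\frac23cz_t$.  In terms of
$\Pi=rp/\eps$, $\Upsilon=rn/\eps$ and $s=\eps\ln(t/t_0)$, equation
(\ref{char}) along each outgoing characteristic becomes
\begin{equation}
  \label{riccati}
  \frac{d\Pi}{ds}=\frac13\Pi^2+e_1,\qquad
  \frac{d\Upsilon}{ds}=2\Pi\Upsilon-\frac34\Pi^2+e_2,
\end{equation}
where $\int(|e_1|+|e_2|)\,ds=O(1/t_0)$.

On the fixed interval $[0,t_0]$ the solution depends smoothly on
$\eps$, so the initial value of $\Pi$ comes from linear theory.  There
$Q=-4\eps\Delta f$, and (\ref{gtt}) gives
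$G^i=\frac83\eps\,\partial_i(f-y)$, where $y$ solves the flat wave
equation with data $(f,0)$.  For $r\ge t\ge1$ we have
$y=\xi f(\xi)/2r$ with $\xi=r-t$.  By (\ref{lead}), at $t=t_0$
\[
\Pi=F(\xi)+O(1/t_0)+o(1)\qquad\mbox{as }\eps\to0,
\]
with $\frac12\le\xi\le1$.  At the same time $\Upsilon$ is bounded
independently of $\Lambda_1$ and $t_0$, by (\ref{prop}).  For large
$t_0$ and small $\eps$, continuous dependence in (\ref{riccati}) gives
\begin{equation}
  \label{approx}
  \Big|\Pi-\frac{F(\xi)}{1-sF(\xi)/3}\Big|\le\frac1{16}\qquad
  \mbox{for }s\le s_1.
\end{equation}
The equation for $\Upsilon$ is linear, so $\Pi$ and $\Upsilon$ are
bounded by constants depending only on $s_1$ and $f$.  Taking
$\Lambda_1$ larger than these improves (\ref{boot}) for $p$ and $n$.
The bounds on $z$, $\bar p$ and $\bar n$ improve because $t_0$ is large.
Moreover $\Pi\ge-\frac1{16}$, so that
\[
\frac{d}{dt}(r_*-t)=c-1=\int_{r_*}^{1+t}\Big(p-\bar p+\frac23cz\Big)dr
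\ \ge\ -\frac{\eps}{16t}-O(\eps/t^2),
\]
and $r_*-t\ge\frac12-\frac3{16}-O(\eps/t_0)\ge\frac14$.  Thus
(\ref{boot}) and (\ref{approx}) hold up to $t_1$.

On the characteristic $r_*$ we have $F=1$.  At the point
$(t_1,r_*(t_1))$, equations (\ref{lead}) and (\ref{approx}) therefore
give $|G|\ge3\eps/((3-s_1)t_1)$.  At the same radius $G$ vanished one
unit of time earlier.  By (\ref{c1}), at some point with
$t_1-1\le t\le t_1$,
\begin{equation}
  \label{lower}
  (1+t)|M|\ge\frac{\eps}{3-s_1}.
\end{equation}
For small $s_1$ this time lies in the interval of theorem 1, so the
rate $1/t$ in (\ref{main}) is attained.  On the other hand $s_1$ may be
taken arbitrarily close to 3, and $t_1\le\exp(3/\eps)$ once $\eps$ is
small.  This proves our second result.

\medskip\noindent{\bf Theorem 2.} {\em Let $\Lambda$ be any constant.
For all sufficiently small $\eps$, the data (\ref{data}) have no smooth
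BSSN evolution on $0\le t\le\exp(3/\eps)$ for which
$|M|\le\Lambda\eps/(1+t)$.}

\section{Conclusions}

Near flat space, the nonlinear BSSN equations drive momentum constraint
violations to zero at the rate $1/t$, for a time exponentially long in
the inverse amplitude of the field.  They do not remove Hamiltonian
constraint violations.  The mechanism is the identity noted by Gentle.
It makes $M_i$ the time derivative of $G^i$, and time derivatives
disperse even though the fields themselves do not.  No such decay holds
for the ADM equations, where already in linear theory the curl of $M_i$
is constant in time.

The estimates (\ref{main}) and (\ref{ham}) are consistent with the
numerical findings of Marronetti \cite{mar1,mar2}, for whom relaxing
the Hamiltonian constraint helped much more than relaxing the momentum
constraints.  They also agree with the stationary Hamiltonian violation
observed by Bernuzzi and Hilditch \cite{BH}.

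Theorem 2 shows that the enforcement is not permanent.  Outgoing
constraint violations perturb the speed at which they travel, and they
obey the Riccati equation in (\ref{riccati}), whose solutions blow up.
This is the kind of behaviour anticipated in \cite{friedrich,reimann}.
We have proved that the decay estimate fails, but not that a
singularity forms.

Our results require small data with a Schwarzschild exterior, harmonic
slicing and zero shift.  The moving puncture gauge introduces further
light cones, which the weighted bounds of section 4 do not accommodate.
The constraint equations propagate at the speed of light in that gauge
too, so it is natural to ask whether (\ref{main}) continues to hold
there, and whether it holds outside a black hole.

\end{document}
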